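\documentclass[12pt]{article}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{exa}[lem]{Example}
\newtheorem{rem}[lem]{Remark}

\newcommand{\la}{\lambda}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}

\title{Schur and Hall-Littlewood expansions of generalized Kontsevich models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give closed formulas for the Schur and Hall-Littlewood expansions of the generalized Kontsevich model with potential $X^{n+1}$, for every $n$. We show that this tau function is a single normalized Schur polynomial continued in a parameter, and that it is congruent to such a polynomial modulo every integer prime to $n(n+1)$.
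\end{abstract}

\section{Introduction}
\label{sec:intro}

Schur Q-functions give a very simple description of the Kontsevich-Witten tau function. Mironov and Morozov \cite{MM20} found that every coefficient in its Q-function expansion is a product of values of Q-functions at points with only one non-zero coordinate. Their formula was proved in \cite{LY1} (see also \cite{DIZ} and \cite{A20}), and formulas of this kind are known as superintegrability. The Kontsevich-Witten tau function is the case $n=2$ of the generalized Kontsevich model $Z^{(n)}$ (c.f. \cite{K}, \cite{KMMMZ}, \cite{AvM}), which generates Witten's $n$-spin intersection numbers (c.f. \cite{W}, \cite{FSZ}). In \cite{MM21}, Mironov and Morozov proposed to expand $Z^{(n)}$ in Hall-Littlewood polynomials at an $n$-th root of unity. They computed the coefficients for $n=3$ up to degree $12$, found no superintegrability, and left the identification of the coefficients as an open problem. This proposal motivated Liu and Yang \cite{LY2} to compute the action of Virasoro operators on these polynomials. Here we determine the coefficients for all $n$. We also show that for $n\geq 3$ they are not products of the kind found for $n=2$, and that the role of the special values of Q-functions is taken over by special values of shifted Schur functions.

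We write symmetric functions in the variables $\bt=(t_1,t_2,\dots)$, where $p_k=kt_k$ is the $k$-th power sum. For $n\geq 2$, let $Z^{(n)}(\bt)$ be the expansion around $X=L$ of the Hermitian matrix integral
\[ \int \exp {\rm Tr}\Big( L^nX-\frac{X^{n+1}}{n+1}\Big)\, dX, \]
in the variables $p_k={\rm Tr}\, L^{-k}$, divided by its Gaussian approximation. This is the normalization of \cite{MM21}. Let $\xi_n$ be a primitive $n$-th root of unity and let $Q^{(n)}_\la=Q_\la(\bt;\xi_n)$ be the Hall-Littlewood polynomial. A partition is called $n$-regular if none of its parts is repeated $n$ or more times. As in \cite{Mac}, $K_{\mu\la}(\rho)$ denotes the Kostka-Foulkes polynomial and $b_\la(\rho)=Q_\la/P_\la$.

Let $\cP_d$ be the set of partitions with empty $d$-core. Each $\mu\in\cP_d$ has a $d$-quotient $(\mu^{(0)},\dots,\mu^{(d-1)})$ and a $d$-sign $\varepsilon(\mu)=\pm1$ (see section \ref{sec:part} for conventions). The shifted Schur function $s^*_\mu(\nu)$ of Okounkov and Olshanski \cite{OO} is a polynomial in the shifted power sums
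\begin{equation}\label{eqn:pstar}
p_k^*(\nu):=\frac{B_{k+1}(1/2)}{k+1}+\sum_{i\geq1}\Big[\big(\nu_i-i+\tfrac12\big)^k-\big(-i+\tfrac12\big)^k\Big],\qquad k\geq 1,
\end{equation}
where $B_k(x)$ is the Bernoulli polynomial and the constant term is that of \cite{OP}. So $s^*_\mu$ can be evaluated at any {\it point} $\omega$, by which we mean an arbitrary sequence of rational values $p_k^*(\omega)$.

Our first theorem gives all coefficients of $Z^{(n)}$.

\begin{thm}\label{thm:main}
Let $n\geq2$. For $0\leq a\leq n$, define the point $\omega_a$ by
\begin{equation}\label{eqn:omega}
p_k^*(\omega_a)=n^k\big((n+1)^{-k}-1\big)\,\frac{B_{k+1}(a/n)}{k+1}.
\end{equation}
Then
\begin{equation}\label{eqn:Schur}
Z^{(n)}=\sum_{\mu\in\cP_{n+1}}c_\mu\, s_\mu,\qquad
c_\mu=\varepsilon(\mu)\Big(-\frac{n+1}{n}\Big)^{|\mu|/(n+1)}\prod_{a=0}^n s^*_{\mu^{(a)}}(\omega_a).
\end{equation}
The Hall-Littlewood expansion is
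\begin{equation}\label{eqn:HL}
Z^{(n)}=\sum_{\la\ n\text{-regular}}C_\la\, Q^{(n)}_\la,\qquad
C_\la=\frac{1}{b_\la(\xi_n)}\sum_{\mu\in\cP_{n+1},\, |\mu|=|\la|}K_{\mu\la}(\xi_n)\,c_\mu .
\end{equation}
\end{thm}

We will prove equation \eqref{eqn:Schur} as a special case of Theorem \ref{thm:general}, which also covers the Brezin-Gross-Witten model and its higher analogues.

The points $\omega_a$ are not partitions, but they are limits of the quotients of certain partitions. Let $m\geq1$ be prime to $n$. A positive integer outside the semigroup $S=\{in+jm \mid i,j\geq0\}$ is called a gap. Let $\kappa=\kappa(n,m)$ be the partition whose $i$-th part is the number of gaps larger than the $i$-th smallest element of $S$. It is both an $n$-core and an $m$-core, and its size is $(n^2-1)(m^2-1)/24$ (c.f. \cite{BEL}, \cite{OS}). For $n=2$ it is a staircase. Let $\bd$ be the value of $\bt$ with $p_{n+1}=-n$ and all other $p_k=0$. Our second theorem says that $Z^{(n)}$ is governed by the single character $s_\kappa$.

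\begin{thm}\label{thm:core}
Let $n\geq2$, let $m\geq 1$ be prime to $n(n+1)$, and let $\kappa=\kappa(n,m)$. Then $s_\kappa(\bd)\neq0$, and the polynomial
\[ Z_m(\bt):=\frac{s_\kappa(\bt+\bd)}{s_\kappa(\bd)} \]
has the following properties.
\begin{enumerate}
\item[(a)] When $m$ runs over a fixed residue class modulo $n+1$, each Schur coefficient of $Z_m$ is a polynomial in $m$. The value of this polynomial at $m=0$ is the corresponding coefficient of $Z^{(n)}$.
\item[(b)] The Schur coefficients of $Z^{(n)}$ and $Z_m$ lie in $\Z[\frac{1}{n(n+1)}]$, and coefficient by coefficient
\[ Z^{(n)}\equiv Z_m \pmod m. \]
\end{enumerate}
\end{thm}

For example, the whole Kontsevich-Witten tau function is congruent to $1-s_{(2,1)}$ modulo $5$. Part (a) expresses disconnected intersection numbers through irreducible characters $\chi^\kappa$ of symmetric groups. Indeed, put $d=n+1$, $|\kappa|=dw$ and $k_1+\dots+k_r=dj$ with $j\leq w$. The Frobenius formula gives
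\[ \frac{\partial^r Z_m}{\partial t_{k_1}\cdots\partial t_{k_r}}(0)=\Big(-\frac dn\Big)^{j}\frac{w!}{(w-j)!}\cdot\frac{\chi^\kappa(k_1,\dots,k_r,d,\dots,d)}{\chi^\kappa(d,\dots,d)}, \]
and the same derivative of $Z^{(n)}$ is the value of this polynomial in $m$ at $m=0$.

Part (b) has consequences for connected numbers. Set
\[ F(k_1,\dots,k_r):=\frac{\partial^r\log Z^{(n)}}{\partial t_{k_1}\cdots\partial t_{k_r}}(0). \]
Write $k_i=nj_i+a_i+1$ with $0\leq a_i\leq n-2$. By \cite{AvM} and \cite{FSZ}, $F(k_1,\dots,k_r)$ is, up to a sign and a power of $n$, the $n$-spin intersection number $\langle\tau_{j_1,a_1}\cdots\tau_{j_r,a_r}\rangle_g$ multiplied by $\prod_i k_i(k_i-n)\cdots(a_i+1)$. The genus is determined by $\sum_i k_i=(n+1)(2g-2+r)$.

\begin{cor}\label{cor:div}
The numbers $F(k_1,\dots,k_r)$ lie in $\Z[\frac1{n(n+1)}]$. If $m$ is prime to $n(n+1)$, then $m$ divides $F(k_1,\dots,k_r)$ whenever $m$ divides some $k_i$, and also whenever
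\[ 2g-2+r>\frac{(n-1)\,m\,(m^2-1)}{24}. \]
In particular, all but finitely many of these numbers are divisible by $m$.
\end{cor}

The bound is sharp for $n=2$ and $m=5$, since $\langle\tau_1^5\rangle_1=1$.

For $n=2$ the sum defining $C_\la$ collapses to the product found in \cite{MM20}. Our last result shows that this does not happen for any other $n$, even when $\la$ has one row.

\begin{thm}\label{thm:noprod}
Let $n\geq3$ and $d=n+1$. There are no integers $M\geq1$ and $j$, and polynomials $A_0,A_1$, not both zero, such that
\[ A_1(k)\,c_{(dk+dM)}=A_0(k)\,c_{(dk)} \]
for all large $k\equiv j \pmod M$.
\end{thm}

A formula for $c_{(dk)}$ as a product of powers, factorials and Pochhammer symbols would give such a relation, even if the formula depended on the residue of $k$ modulo some integer. Now $c_{(dk)}=(1-\xi_n)C_{(dk)}$. The same number $c_{(dk)}$ is the one-row coefficient of $Z^{(n)}$ in the monic Hall-Littlewood, Jack and Macdonald bases with arbitrary parameters, because only one-row members of these bases are non-zero on a single variable. So none of these bases gives a product formula when $n\geq 3$.

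\begin{rem}
The Schur coefficients of any KP tau function are determinants in its affine coordinates. Zhou \cite{Z1} found these coordinates for $n=2$, and Balogh and Yang \cite{BY} rederived them by a method which applies to Gelfand-Dickey hierarchies. Recursive constructions of $Z^{(n)}$ by non-commuting operators were given in \cite{Z2} and \cite{MMM}. The splitting of $c_\mu$ into $n+1$ determinants follows from homogeneity alone. What is new in equation \eqref{eqn:Schur} is that each factor is a shifted Schur function at the explicit point \eqref{eqn:omega}. We have not seen this in the literature even for $n=2$.

The closest precedent for Theorem \ref{thm:core}(a) that we know is Alexandrov's result \cite{A16} that the generalized Brezin-Gross-Witten tau function becomes a translated staircase Schur polynomial at half-integer values of its parameter. Character ratios at the class $(d,\dots,d)$ were studied for $d=2$ by Eskin and Okounkov \cite{EO}, and integrality of one-point $n$-spin numbers by Dubrovin, Yang and Zagier \cite{DYZ}. We know of no earlier version of the congruence in Theorem \ref{thm:core}(b).
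\end{rem}

The proofs use a Kac-Schwarz operator $\Theta$ (c.f. \cite{KS}). We write the basis vectors of $Z^{(n)}$ as power series in $\Theta^{-1}$ applied to monomials. These power series turn out to be Stirling series, which is a formal version of the classical Mellin-Barnes representation of higher Airy functions. A translated Schur polynomial has the same description with rational functions in place of Stirling series, and all our formulas come from comparing the two.

Section \ref{sec:pre} collects the facts we need about partitions, tau functions and Stirling series. Theorem \ref{thm:main} is proved in section \ref{sec:closed}. Theorem \ref{thm:core} and Corollary \ref{cor:div} are proved in section \ref{sec:core}, and Theorem \ref{thm:noprod} in Appendix \ref{sec:noprod}.

\section{Preliminaries}\label{sec:pre}

\subsection{Quotients and shifted Schur functions}\label{sec:part}

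Let $\N=\{0,1,2,\dots\}$. To a partition $\la$ we attach the set
\[ E(\la):=\{\,i-1-\la_i \mid i\geq1\,\}\subset\Z. \]
The sets $E(\la)$ are exactly those obtained from $\N$ by removing finitely many elements and adding equally many negative integers. The partition $\la$ is a $d$-core if $E(\la)+d\subset E(\la)$. In that case $s_\la$ does not depend on $t_d,t_{2d},\dots$, by the Murnaghan-Nakayama rule.

We have $\la\in\cP_d$ if and only if there are partitions $\la^{(0)},\dots,\la^{(d-1)}$ such that
\[ E(\la)\cap(a+d\Z)=a+d\,E(\la^{(a)}),\qquad 0\leq a<d. \]
This fixes our labelling of the quotient. The quotient can be any $d$-tuple of partitions, and $|\la|=d\sum_a|\la^{(a)}|$. List the elements of $E(\la)$ by putting $a+d(j-1-\la^{(a)}_j)$ in position $a+d(j-1)$. Then $\varepsilon(\la)$ is the sign of the permutation which sorts this list. It is also the sign of $\chi^\la(d,\dots,d)$.

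Let $\be_d$ be the value of $\bt$ with $t_d=1$ and all other $t_k=0$. By Theorem 8.1 in \cite{OO}, the shifted Schur function is given by
\begin{equation}\label{eqn:OO}
s^*_\mu(\nu)=\frac{s_{\nu/\mu}(\be_1)}{s_\nu(\be_1)}.
\end{equation}
The functions $p_k^*$ on the set of partitions are algebraically independent, and each $s^*_\mu$ is a polynomial in them with rational coefficients (c.f. \cite{OO}, \cite{OP}). For instance,
\[ s^*_{(1)}=p_1^*+\tfrac1{24},\qquad s^*_{(2)}=\tfrac12\big((s^*_{(1)})^2-s^*_{(1)}+p_2^*\big). \]

Define $h_k$ by $\sum_k h_kz^k=\exp\sum_k t_kz^k$. The Jacobi-Trudi formula can be written as
\begin{equation}\label{eqn:JT}
s_{\kappa/\la}=\det\big(h_{f_j-e_i}\big)_{i,j=1}^N,\qquad e_i=i-1-\kappa_i,\quad f_j=j-1-\la_j,
\end{equation}
for large $N$. The next lemma is Littlewood's factorization combined with equation \eqref{eqn:OO}.

\begin{lem}\label{lem:Littlewood}
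Let $\kappa\in\cP_d$ and $\alpha\neq0$. Then $s_\kappa(\alpha\be_d)\neq0$ and
\[ \frac{s_\kappa(\bt+\alpha\be_d)}{s_\kappa(\alpha\be_d)}=\sum_{\la\in\cP_d}\varepsilon(\la)\,\alpha^{-|\la|/d}\prod_{a=0}^{d-1}s^*_{\la^{(a)}}(\kappa^{(a)})\; s_\la(\bt). \]
\end{lem}
{\bf Proof}:
The coefficient of $s_\la(\bt)$ in the numerator is $s_{\kappa/\la}(\alpha\be_d)$. We have $h_k(\alpha\be_d)=h_{k/d}(\alpha\be_1)$ if $d \mid k$, and $h_k(\alpha\be_d)=0$ otherwise. Take $N$ divisible by $d$ in equation \eqref{eqn:JT}. Each residue class modulo $d$ contains $N/d$ of the $e_i$. So the determinant vanishes unless the same holds for the $f_j$, i.e. unless $\la\in\cP_d$. In that case, sorting rows and columns by residues gives
\[ s_{\kappa/\la}(\alpha\be_d)=\varepsilon(\kappa)\varepsilon(\la)\prod_a s_{\kappa^{(a)}/\la^{(a)}}(\alpha\be_1). \]
This is non-zero for $\la=\emptyset$. Dividing by that case and using equation \eqref{eqn:OO} gives the result.
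$\Box$

\subsection{Tau functions of monomial models}\label{sec:tau}

Let $\phi_i\in z^i(1+z^{-1}\Q[[z^{-1}]])$ for $i\geq0$. The tau function of this sequence is $\tau=\sum_\la c_\la s_\la$, where
\begin{equation}\label{eqn:Pluecker}
c_\la=\det\big([z^{j-1-\la_j}]\,\phi_{i-1}\big)_{i,j=1}^N
\end{equation}
for any $N\geq l(\la)$, and $[z^f]$ extracts the coefficient of $z^f$. By the Cauchy-Binet formula, the value of $\tau$ at $p_k=\sum_{j=1}^Nz_j^{-k}$ is $\det(\phi_{i-1}(z_j))/\det(z_j^{i-1})$. Adding to each $\phi_i$ a linear combination of $\phi_0,\dots,\phi_{i-1}$ does not change $\tau$.

Let $n,d\geq1$ be integers with $q:=n-d\neq0$. Set
\[ V(w):=\frac{w^d-1}{d}+\frac{w^{-q}-1}{q}, \]
so that $V'(w)=w^{-q-1}(w^n-1)$ and $V(w)=\frac n2(w-1)^2+\cdots$. For $i\in\Z$ define
\begin{equation}\label{eqn:Phi}
\Phi_i(z):=z^i\sqrt{\frac{nz^d}{2\pi}}\int w^{\,i-(q+1)/2}\,e^{-z^dV(w)}\,dw\ \in\ z^i\big(1+z^{-d}\Q[[z^{-d}]]\big),
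\end{equation}
where the integral is expanded formally at the saddle point $w=1$. Let $Z^{(n,d)}$ be the tau function of $\Phi_0,\Phi_1,\dots$. The Harish-Chandra-Itzykson-Zuber formula shows that
\[ Z^{(n)}=Z^{(n,n+1)}, \]
and this series does not depend on $t_n,t_{2n},\dots$ (c.f. \cite{K}, \cite{KMMMZ}; see \cite{GJYZ} for a recent account). In the same way $Z^{(n,n-1)}$ is, up to the choice of coupling constant, the higher Brezin-Gross-Witten model of \cite{MMS}. It generates intersection numbers with the classes $\Theta^n$ (c.f. \cite{CGG}, \cite{ABDKS}).

\subsection{Stirling series}

For $h,x\in\Q$ with $h\neq0$, define
\[ G_{h,x}(\sigma):=\exp\sum_{k\geq1}\frac{h^kB_{k+1}(x/h)}{k(k+1)}\,\sigma^{-k}. \]
One can think of $G_{h,x}$ as the regularized product of $1-e/\sigma$ over $e\in x+h\N$. The difference, reflection and multiplication formulas for Bernoulli polynomials give
\begin{equation}\label{eqn:G}
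G_{h,x}=\Big(1-\frac x\sigma\Big)G_{h,x+h},\qquad G_{-h,x}=\frac1{G_{h,x+h}},\qquad G_{h,x}=\prod_{k=0}^{r-1}G_{rh,\,x+kh}.
\end{equation}
We call a finite product $F=\prod_jG_{h_j,x_j}^{\,e_j}$ with $e_j=\pm1$ {\it balanced} if
\[ \sum_j \frac{e_j}{h_j}=0\qquad\text{and}\qquad\sum_je_j\Big(\frac{x_j}{h_j}-\frac12\Big)=0. \]

\begin{lem}\label{lem:affine}
If $F$ is balanced and $\theta\neq0$, then
\[ F(y+\theta\sigma)=\prod_j G_{h_j/\theta,\,(x_j-y)/\theta}(\sigma)^{e_j}. \]
\end{lem}
{\bf Proof}:
The case $y=0$ is clear from the definition, so we may take $\theta=1$. Since $B_{k+1}'=(k+1)B_k$, we have $(\partial_x+\partial_\sigma)\log G_{h,x}(\sigma)=(x/h-\frac12)/\sigma$. Hence the balancing conditions imply that $\prod_jG_{h_j,x_j+y}(\sigma+y)^{e_j}$ does not depend on $y$.
$\Box$

\section{Closed formula for the coefficients}\label{sec:closed}

Fix $d\geq1$ and $\gamma\in\Q\setminus\{0\}$, and consider the operator
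\[ \Theta:=z\frac{\partial}{\partial z}+\gamma z^d \]
on $\Q((z^{-1}))$. It is invertible, with
\begin{equation}\label{eqn:inverse}
\Theta^{-1}=\sum_{j\geq0}\Big(-\gamma^{-1}z^{1-d}\frac{\partial}{\partial z}\Big)^j\circ\gamma^{-1}z^{-d}.
\end{equation}
So $f(\Theta)$ is defined for $f\in\Q((\sigma^{-1}))$. Comparing leading terms shows that $f\mapsto f(\Theta)z^i$ is a bijection from $\Q((\sigma^{-1}))$ to $z^i\Q((z^{-d}))$ for every $i\in\Z$. We will use the identities
\begin{equation}\label{eqn:rules}
(\Theta-i)\,z^i=\gamma z^{i+d},\qquad z^n\circ f(\Theta)=f(\Theta-n)\circ z^n.
\end{equation}

Let $H=(H_0,\dots,H_{d-1})$ with $H_a\in1+\sigma^{-1}\Q[[\sigma^{-1}]]$. Define $\tau_H$ to be the tau function of the sequence
\begin{equation}\label{eqn:phi}
\phi_i=H_a(\Theta)\,z^i,\qquad i\geq0,\quad i\equiv a \pmod d.
\end{equation}
For $\kappa\in\cP_d$, define $H^\kappa$ by the finite products
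\begin{equation}\label{eqn:Hkappa}
H^\kappa_a(\sigma):=\prod_{j\geq1}\frac{\sigma-a-d(j-1)}{\sigma-a-d(j-1-\kappa^{(a)}_j)}.
\end{equation}
The zeros of $H_a^\kappa$ are the elements of $\N\setminus E(\kappa)$ which are congruent to $a$ modulo $d$. Its poles are the negative elements of $E(\kappa)$ in the same class.

\begin{lem}\label{lem:rational}
Let $\kappa\in\cP_d$ and $\alpha=-\gamma/d$. Then $\tau_{H^\kappa}=s_\kappa(\bt+\alpha\be_d)/s_\kappa(\alpha\be_d)$.
\end{lem}
{\bf Proof}:
Fix $\la$, and choose a multiple $N$ of $d$ larger than $\kappa_1$, $l(\kappa)$ and $l(\la)$. Then $H_a^\kappa=U_a/D_a$, where
\[ U_a(\sigma)=\prod_{e\geq-N,\ e\notin E(\kappa)}(\sigma-e),\qquad D_a(\sigma)=\prod_{-N\leq e<0}(\sigma-e), \]
and both products are over $e\equiv a\pmod d$. Let $i\geq0$ and $i\equiv a \pmod d$. By the first identity in \eqref{eqn:rules}, $z^i=D_a(\Theta)\psi_i$ for some $\psi_i\in z^{a-N}\Q[z^d]$. So $\phi_i=U_a(\Theta)\psi_i$ is a Laurent polynomial, and we may compute with it in $\Q((z))$. There $\Theta=e^{\alpha z^d}\circ z\frac{\partial}{\partial z}\circ e^{-\alpha z^d}$, and therefore
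\[ e^{-\alpha z^d}\phi_i=U_a\Big(z\frac{\partial}{\partial z}\Big)\big(e^{-\alpha z^d}\psi_i\big). \]
The operator on the right kills every monomial in $z^{a-N}\Q[z^d]$ whose exponent is not in $E(\kappa)$. Hence
\[ \phi_i=\sum_{e\in E(\kappa)}g_{i,e}\,z^e\,e^{\alpha z^d} \]
for some $g_{i,e}\in\Q$.

Only exponents less than $N$ occur in equation \eqref{eqn:Pluecker}, and the elements of $E(\kappa)$ less than $N$ are the numbers $e_1,\dots,e_N$ in equation \eqref{eqn:JT}. So the matrix in equation \eqref{eqn:Pluecker} is a product of two square matrices, and
\[ c_\la=\det(g_{i-1,e_j})_{i,j=1}^N\cdot s_{\kappa/\la}(\alpha\be_d). \]
The same formula with the same $N$ holds for $c_\emptyset=1$. Thus $c_\la=s_{\kappa/\la}(\alpha\be_d)/s_\kappa(\alpha\be_d)$.
$\Box$

This determines $\tau_H$ for every $H$.

\begin{pro}\label{pro:universal}
Given $H$, define points $\omega_0,\dots,\omega_{d-1}$ by
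\begin{equation}\label{eqn:point}
\log H_a\Big(a-\frac d2-du\Big)=\sum_{k\geq1}\Big(p_k^*(\omega_a)-\frac{B_{k+1}(1/2)}{k+1}\Big)\frac{u^{-k}}{k}.
\end{equation}
Then
\[ \tau_H=\sum_{\la\in\cP_d}\varepsilon(\la)\Big(-\frac d\gamma\Big)^{|\la|/d}\prod_{a=0}^{d-1}s^*_{\la^{(a)}}(\omega_a)\; s_\la. \]
\end{pro}
{\bf Proof}:
On both sides, the coefficient of a given Schur polynomial is a polynomial in finitely many of the numbers $p_k^*(\omega_a)$. For $H=H^\kappa$ we have
\[ H_a^\kappa\Big(a-\frac d2-du\Big)=\prod_{j\geq1}\frac{u-(-j+\frac12)}{u-(\kappa^{(a)}_j-j+\frac12)}, \]
so $\omega_a=\kappa^{(a)}$ by equation \eqref{eqn:pstar}. In this case the two sides agree by Lemmas \ref{lem:Littlewood} and \ref{lem:rational}. The $\kappa^{(a)}$ are arbitrary partitions, and the $p_k^*$ are algebraically independent functions on partitions. Hence the two polynomials agree identically.
$\Box$

Next we find $H$ for the models of section \ref{sec:tau}. Recall that $q=n-d$, and set
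\[ \gamma:=-\frac nq,\qquad\beta:=\frac{n-1}2,\qquad h:=\frac{nd}q,\qquad x_i:=\beta+\frac nq\Big(i+\frac{1-q}2\Big). \]

\begin{pro}\label{pro:Stirling}
With this value of $\gamma$ we have $Z^{(n,d)}=\tau_H$, where
\begin{equation}\label{eqn:H}
H_a=\frac{G_{d,a}}{G_{n,\beta}\,G_{h,x_a}}.
\end{equation}
\end{pro}
{\bf Proof}:
Differentiating equation \eqref{eqn:Phi} and using $d\cdot V(w)=w^d+\frac dqw^{-q}+\gamma$, we get
\[ \Theta\Phi_i=\Big(i+\frac d2\Big)\Phi_i-\Phi_{i+d}-\frac dq\,z^n\Phi_{i-q}. \]
The integral of $\frac{\partial}{\partial w}\big(w^{i+(1-q)/2}e^{-z^dV(w)}\big)$ vanishes, so
\[ \Big(i+\frac{1-q}2\Big)\Phi_i=\Phi_{i+d}-z^n\Phi_{i-q}. \]
Eliminating first $\Phi_{i-q}$ and then $\Phi_{i+d}$, we obtain
\begin{equation}\label{eqn:KS}
(\Theta-x_i)\Phi_i=\gamma\,\Phi_{i+d},\qquad(\Theta-\beta)\Phi_i=\gamma\,z^n\Phi_{i-q}.
\end{equation}

For every $i\in\Z$, write $\Phi_i=H_i(\Theta)z^i$ with $H_i\in1+\sigma^{-1}\Q[[\sigma^{-1}]]$. By the first relation in \eqref{eqn:KS}, $\gamma^j\Phi_{a+dj}$ is obtained from $\Phi_a$ by applying a monic polynomial in $\Theta$ of degree $j$. The same is true for the sequence \eqref{eqn:phi} built from $H_0,\dots,H_{d-1}$. So the two sequences differ by a unitriangular transformation, and $Z^{(n,d)}=\tau_H$.

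By the identities \eqref{eqn:rules}, the relations \eqref{eqn:KS} are equivalent to
\begin{equation}\label{eqn:diff}
H_{i+d}(\sigma)=\frac{\sigma-x_i}{\sigma-i}H_i(\sigma),\qquad H_{i-q}(\sigma-n)=\frac{\sigma-\beta}{\sigma-i}H_i(\sigma).
\end{equation}
This system has at most one solution in $1+\sigma^{-1}\Q[[\sigma^{-1}]]$. Indeed, the ratio $R_i$ of two solutions satisfies $R_{i+d}=R_i$ and $R_{i-q}(\sigma-n)=R_i(\sigma)$. Hence $R_i(\sigma-nd)=R_i(\sigma)$, which forces $R_i=1$.

It remains to check that $\widetilde H_i:=G_{d,i}/(G_{n,\beta}G_{h,x_i})$ is a solution. Since $x_{i+d}=x_i+h$, the first equation in \eqref{eqn:diff} follows from the first identity in \eqref{eqn:G}. The product $\widetilde H_i$ is balanced, because $\frac1d=\frac1n+\frac1h$ and
\[ \frac id-\frac\beta n-\frac{x_i}h+\frac12=\frac12-\frac\beta d-\frac{1-q}{2d}=0. \]
Since $x_{i-q}+n=x_i$, Lemma \ref{lem:affine} gives
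\[ \widetilde H_{i-q}(\sigma-n)=\frac{G_{d,i+d}}{G_{n,\beta+n}\,G_{h,x_i}}=\frac{\sigma-\beta}{\sigma-i}\,\widetilde H_i(\sigma). \]
This is the second equation.
$\Box$

We can now prove the closed formula for all monomial models.

\begin{thm}\label{thm:general}
Let $n,d\geq1$ and $n\neq d$. For $0\leq a<d$, define $\omega_a$ by
\[ p_k^*(\omega_a)=n^k\big(d^{-k}-(d-n)^{-k}\big)\frac{B_{k+1}(v_a)}{k+1},\qquad v_a:=\frac{2a+n-d+1}{2n}. \]
Then
\[ Z^{(n,d)}=\sum_{\la\in\cP_d}\varepsilon(\la)\Big(\frac{d(n-d)}n\Big)^{|\la|/d}\prod_{a=0}^{d-1}s^*_{\la^{(a)}}(\omega_a)\; s_\la. \]
\end{thm}
{\bf Proof}:
By Propositions \ref{pro:universal} and \ref{pro:Stirling}, we only need to compute the points attached to the series \eqref{eqn:H}. We have
\[ a-\frac d2-\beta=n(v_a-1),\qquad a-\frac d2-x_a=-\frac{nd}q\,v_a. \]
Apply Lemma \ref{lem:affine} with $y=a-\frac d2$ and $\theta=-d$, and then the second identity in \eqref{eqn:G}. As series in $u^{-1}$,
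\[ H_a\Big(a-\frac d2-du\Big)=\frac{G_{-1,-1/2}}{G_{-n/d,\,n(v_a-1)/d}\;G_{-n/q,\,-nv_a/q}}=\frac{G_{n/d,\,nv_a/d}}{G_{1,1/2}\;G_{-n/q,\,-nv_a/q}}. \]
Taking logarithms and comparing with equation \eqref{eqn:point} gives the stated values of $p_k^*(\omega_a)$.
$\Box$

{\bf Proof of Theorem \ref{thm:main}}:
Equation \eqref{eqn:Schur} is the case $d=n+1$ of Theorem \ref{thm:general}, for which $v_a=a/n$.

The polynomials $P_\la(\bt;\xi_n)$, with $\la$ arbitrary, form a basis of $\C[\bt]$, and $s_\mu=\sum_\la K_{\mu\la}(\xi_n)P_\la(\bt;\xi_n)$ (c.f. Section III.6 in \cite{Mac}). So the coefficient of $P_\la$ in $Z^{(n)}$ is $\sum_\mu K_{\mu\la}(\xi_n)c_\mu$. The number $b_\la(\xi_n)$ is non-zero exactly when $\la$ is $n$-regular, and the polynomials $Q_\la^{(n)}=b_\la(\xi_n)P_\la$ do not depend on $t_n,t_{2n},\dots$ (c.f. \cite{LY2}). By Glaisher's theorem, there are as many $n$-regular partitions of a given size as partitions with no part divisible by $n$. Hence the $Q^{(n)}_\la$ with $\la$ $n$-regular form a basis of $\C[t_k \mid n\nmid k]$. Every homogeneous component of $Z^{(n)}$ lies in this ring, and equation \eqref{eqn:HL} follows.
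$\Box$

\begin{exa}
Let $n=3$. For $a=0,1,2,3$, the values of $s^*_{(1)}(\omega_a)$ are $-\frac7{48},\frac5{48},\frac5{48},-\frac7{48}$. So the part of $Z^{(3)}$ of degree $4$ is
\[ \tfrac1{36}\big(7s_{(4)}+5s_{(3,1)}-5s_{(2,1,1)}-7s_{(1^4)}\big)=\tfrac1{36}\big(p_4+6p_1^2p_2\big). \]
With $\xi=\xi_3$, this equals
\[ \tfrac1{36}\big(7P_{(4)}+(5+7\xi)P_{(3,1)}+\xi(5+7\xi)P_{(2,2)}-3P_{(2,1,1)}\big). \]
In degree $8$, the partition $(7,1)$ has sign $-1$, and its only non-empty quotient is $\mu^{(1)}=(2)$. Since $p_2^*(\omega_1)=-\frac5{48}$, we get $c_{(7,1)}=-\frac{16}9\,s^*_{(2)}(\omega_1)=\frac{455}{2592}$. These values agree with the power sum expansions in equations (33) and (35) of \cite{MM21}.
\end{exa}

\section{The tau function as a single character}\label{sec:core}

Throughout this section $n\geq2$, $d=n+1$, $\gamma=n$ and $\beta=(n-1)/2$. Then $-\frac\gamma d\,\be_d=\bd$. We will place $Z^{(n)}$ and all the $Z_m$ in one family with $n-1$ parameters.

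For $0\leq j<n$ and $0\leq a\leq n$, let $k(j,a)\in\{0,\dots,n\}$ be the residue of $j-a$ modulo $d$. Equivalently, $j+nk(j,a)\equiv a\pmod d$. For fixed $a$, the numbers $j+nk(j,a)$ are $a,a+d,\dots,a+(n-1)d$ in some order. For $\by=(y_0,\dots,y_{n-1})\in\Q^n$ with $\sum_jy_j=n\beta$, define
\begin{equation}\label{eqn:Hy}
H_a^{\by}:=\prod_{j=0}^{n-1}\frac{G_{nd,\;j+nk(j,a)}}{G_{nd,\;y_j+nk(j,a)}},\qquad Z[\by]:=\tau_{H^{\by}}.
\end{equation}
Each Schur coefficient of $Z[\by]$ is a polynomial in $\by$.

\begin{lem}\label{lem:center}
$Z[(\beta,\dots,\beta)]=Z^{(n)}$.
\end{lem}
{\bf Proof}:
By the third identity in \eqref{eqn:G}, the numerator in equation \eqref{eqn:Hy} is $G_{d,a}$. As $j$ varies, $k(j,a)$ takes every value in $\{0,\dots,n\}$ except $n-a$. So for $y_j=\beta$ the denominator is $G_{n,\beta}/G_{nd,\,\beta+n(n-a)}$. In Proposition \ref{pro:Stirling} we now have $q=-1$, $h=-nd$ and $x_a=\beta-n(a+1)$. By the second identity in \eqref{eqn:G}, $G_{nd,\,\beta+n(n-a)}=1/G_{h,x_a}$. Hence $H_a^{\by}$ is the series \eqref{eqn:H}.
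$\Box$

Let $m$ be prime to $nd$. In particular $m$ is odd. Define a permutation $\pi$ of $\{0,\dots,n-1\}$ by $(\pi(j)+1)\,m\equiv j+1\pmod d$, and define $\by(m)$ by
\begin{equation}\label{eqn:ym}
y_j(m):=\beta+m\,(\pi(j)-\beta).
\end{equation}

\begin{lem}\label{lem:semigroup}
The partition $\kappa=\kappa(n,m)$ lies in $\cP_d$, and $Z[\by(m)]=Z_m$.
\end{lem}
{\bf Proof}:
The semigroup $S$ is the disjoint union of the progressions $bm+n\N$ with $0\leq b<n$, and it has $g_m=\beta(m-1)$ gaps. If $S_i$ is its $i$-th smallest element, then $\kappa_i=g_m-S_i+i-1$. So $E(\kappa)=S-g_m$. Since $y_j:=y_j(m)=\pi(j)m-g_m$, we get
\[ E(\kappa)=\bigsqcup_{j=0}^{n-1}(y_j+n\N). \]
As $m$ is odd, $g_m=(d-2)(m-1)/2\equiv1-m\pmod d$. Hence $y_j\equiv j\pmod d$, and
\[ E(\kappa)\cap(a+d\Z)=\bigsqcup_j\big(y_j+nk(j,a)+nd\,\N\big),\qquad a+d\,\N=\bigsqcup_j\big(j+nk(j,a)+nd\,\N\big). \]
In both unions, the initial terms represent the same $n$ classes modulo $nd$, and they have the same sum. Match the progressions which lie in the same class. Then the first union is obtained from the second by adding or removing finitely many initial terms of each progression, and the total number added equals the total number removed. Thus $\kappa\in\cP_d$.

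By the first identity in \eqref{eqn:G}, $H_a^{\by}$ is the product of $1-e/\sigma$ over the removed elements $e$, divided by the same product over the added elements. This is $H_a^\kappa$, so Lemma \ref{lem:rational} completes the proof.
$\Box$

The congruence comes from the following property of Stirling series. For a prime $p$, let $\Z_{(p)}$ be the ring of rational numbers with denominator prime to $p$.

\begin{lem}\label{lem:padic}
Let $h$ be an integer prime to $p$ and let $e\geq0$. Suppose that $x_j\in\Z_{(p)}$, $u_j\in p^e\Z_{(p)}$ and $\sum_ju_j=0$. Then
\[ \prod_j\frac{G_{h,x_j}}{G_{h,x_j+u_j}}\ \in\ 1+p^e\sigma^{-1}\Z_{(p)}[[\sigma^{-1}]]. \]
\end{lem}
{\bf Proof}:
Each coefficient of the product is a polynomial in the $u_j$ with rational coefficients, so it is continuous in the $p$-adic topology. By density, we may assume that $u_j=hp^er_j$ with $r_j\in\Z$ and $\sum_jr_j=0$. For any $x\in\Z_{(p)}$, the first identity in \eqref{eqn:G} gives
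\[ \frac{G_{h,x}}{G_{h,x+hp^e}}=\prod_{i=0}^{p^e-1}\Big(1-\frac{x+hi}\sigma\Big). \]
This is a unit in $\Z_{(p)}[[\sigma^{-1}]]$. The numbers $x+hi$ form a complete system of residues modulo $p^e$. So modulo $p^e$ this unit equals $\Pi:=\prod_{i=0}^{p^e-1}(1-i/\sigma)$, whatever $x$ is. Hence the product in the lemma is congruent to $\Pi^{\sum_jr_j}=1$.
$\Box$

{\bf Proof of Theorem \ref{thm:core}}:
By Lemmas \ref{lem:Littlewood} and \ref{lem:semigroup}, $s_\kappa(\bd)\neq0$ and $Z_m=Z[\by(m)]$. The permutation $\pi$ depends only on $m$ modulo $d$. On a fixed residue class, $\by(m)$ is therefore an affine function of $m$, and its value at $m=0$ is $(\beta,\dots,\beta)$. Part (a) now follows from Lemma \ref{lem:center}.

Let $p$ be a prime not dividing $nd$, and let $p^e$ be the largest power of $p$ dividing $m$. Since $nd$ is even, $\beta\in\Z_{(p)}$. By Lemma \ref{lem:padic} with exponent $0$, the series $H_a^{\by}$ has coefficients in $\Z_{(p)}$ both for $\by=(\beta,\dots,\beta)$ and for $\by=\by(m)$. These two vectors are congruent modulo $p^e$ and have the same sum. So Lemma \ref{lem:padic} also shows that the two series are congruent modulo $p^e$. Since $\gamma=n$ is a unit in $\Z_{(p)}$, equation \eqref{eqn:inverse} shows that $\Theta^{-1}$ preserves $\Z_{(p)}((z^{-1}))$. Hence the two sequences \eqref{eqn:phi} have coefficients in $\Z_{(p)}$ and are congruent modulo $p^e$. The same then holds for the determinants \eqref{eqn:Pluecker}. As $p$ was arbitrary, this proves part (b).
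$\Box$

{\bf Proof of Corollary \ref{cor:div}}:
Let $\mathcal A$ be the ring of power series in $\bt$ all of whose partial derivatives at $0$ lie in $\Z[\frac1{nd}]$. The derivatives of a Schur polynomial at $0$ are character values, hence integers. So by Theorem \ref{thm:core}(b), $Z:=Z^{(n)}$ and $Z_m$ lie in $\mathcal A$ and are congruent modulo $m\mathcal A$.

If $f\in\mathcal A$ and $f(0)=0$, then $f^j/j!\in\mathcal A$, as one sees by differentiating and using induction on $j$. In particular $f^j\in m\mathcal A$ for $j\geq m$. Therefore
\[ \frac{\partial\log Z}{\partial t_k}=\frac{\partial Z}{\partial t_k}\sum_{j\geq0}(1-Z)^j\equiv\frac{\partial Z_m}{\partial t_k}\sum_{j=0}^{m-1}(1-Z_m)^j\pmod{m\mathcal A}, \]
and both sides lie in $\mathcal A$. If $m \mid k$, the right side vanishes because $\kappa$ is an $m$-core. In any case it is a polynomial of degree at most $m|\kappa|-k$, where $\deg t_i=i$. So $m$ divides $F(k_1,\dots,k_r)$ if $\sum_ik_i>m|\kappa|$. Dividing this inequality by $n+1$ gives the stated bound.
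$\Box$

\begin{rem}
Theorem \ref{thm:core} expresses the Hall-Littlewood coefficients through values at a point with only one non-zero coordinate, which is the form sought in \cite{MM21}. For $n$-regular $\la$, let $Q_\la^\perp$ be obtained from $Q_\la^{(n)}$ by replacing $t_k$ with $\frac1{k(1-\xi_n^k)}\frac{\partial}{\partial t_k}$ for $n\nmid k$. The Cauchy identity turns Taylor's formula into
\[ s_\kappa(\bt+\bd)=\sum_{\la\ n\text{-regular}} \frac{(Q_\la^\perp s_\kappa)(\bd)}{b_\la(\xi_n)}\,Q_\la^{(n)}(\bt). \]
Hence $C_\la$ is the value at $m=0$ of $(Q_\la^\perp s_\kappa)(\bd)/\big(b_\la(\xi_n)s_\kappa(\bd)\big)$. For $n=2$ the partition $\kappa$ is a staircase, and then $s_\kappa=P_\kappa(\bt;-1)$ (c.f. Section III.8 in \cite{Mac}). So the Kontsevich-Witten tau function is the continuation of a single Schur Q-polynomial.
\end{rem}

\appendix

\section{Non-existence of product formulas}\label{sec:noprod}

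In this appendix we prove Theorem \ref{thm:noprod}. The idea is that the Borel transform of the one-row coefficients is an algebraic function with too many singularities to be hypergeometric.

Let $d=n+1$, so that $V(w)=\frac{w^d-1}d-(w-1)$ and $\Phi_0=\sum_kc_{(dk)}z^{-dk}$. For small $x$, let $w_\pm(x)=1\pm\sqrt{2x/n}+\cdots$ be the two roots of $V(w)=x$ near $1$. The function
\[ f(x):=\frac{w_+(x)-w_-(x)}{\sqrt x}=\sum_{k\geq0}f_kx^k \]
is holomorphic near $0$. Taking $x=V(w)$ as the variable in equation \eqref{eqn:Phi}, we obtain
\begin{equation}\label{eqn:Borel}
c_{(dk)}=\sqrt{\frac n{2\pi}}\;\Gamma\Big(k+\frac32\Big)f_k.
\end{equation}
The critical points of $V$ are the $n$-th roots of unity. They are simple, and the critical values $\frac nd(1-\xi_n^r)$ are distinct. Let $\Sigma$ be the set of the $n-1$ non-zero critical values.

Fix $M\geq1$ and $j\in\Z$. Set $\eta=e^{2\pi i/M}$, $U=\C^*\setminus\bigcup_l\eta^l\Sigma$, and
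\[ f^{[j]}(x):=\sum_{k\equiv j \ ({\rm mod}\ M)}f_kx^k=\frac1M\sum_{l=0}^{M-1}\eta^{-jl}f(\eta^lx). \]
Let $L$ be the span of the analytic continuations of $f^{[j]}$ along loops in $U$, based at a point near $0$. For $v\in\C^*$, let $T_v$ be a local monodromy operator of $L$ around $v$.

\begin{lem}\label{lem:rank}
$\sum_{v\in\C^*}{\rm rank}(T_v-1)=M(n-1)$.
\end{lem}
{\bf Proof}:
The monodromy group of the equation $V(w)=x$ is transitive and generated by transpositions, so it is the symmetric group on $d$ letters. The branches of $w_+-w_-$ span a non-zero quotient of its reflection representation, which is irreducible. So they span this representation. Dividing by $\sqrt x$ twists it by a character which is trivial around the points of $\Sigma$.

It follows that the continuations of $f(\eta^lx)$ span an irreducible representation $L_l$ of $\pi_1(U)$. Its local monodromy is a reflection at each point of $\eta^{-l}\Sigma$, and is trivial at all other points of $\C^*$. The sum of the elements of $\Sigma$ is $n^2/d\neq0$, so the sets $\eta^{-l}\Sigma$ for $0\leq l<M$ are distinct. Hence the $L_l$ are pairwise non-isomorphic, and their sum is direct. Since $f^{[j]}$ has a non-zero component in each of them, $L=\bigoplus_lL_l$. Each summand contributes $n-1$ to the sum of the ranks.
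$\Box$

{\bf Proof of Theorem \ref{thm:noprod}}:
Suppose that a relation as in the theorem holds. By equation \eqref{eqn:Borel}, there are polynomials $\widetilde A_0,\widetilde A_1$, not both zero, such that $\widetilde A_1(k)f_{k+M}=\widetilde A_0(k)f_k$ for all large $k\equiv j\pmod M$. Set $f_k=0$ for $k<0$. After multiplying both polynomials by a common factor which vanishes at the finitely many exceptions, we may assume that the relation holds for all integers $k\equiv j \pmod M$. Then $f^{[j]}$, and hence every element of $L$, is annihilated by the non-zero operator
\[ \widetilde A_1\Big(x\frac{d}{dx}-M\Big)-x^M\widetilde A_0\Big(x\frac{d}{dx}\Big). \]
If this operator has order $r$, its leading coefficient is $x^r(\alpha_1-\alpha_0x^M)$ with $(\alpha_0,\alpha_1)\neq(0,0)$. This coefficient has at most $M$ zeros in $\C^*$, and they are simple. Away from these zeros, all local solutions are holomorphic. At a simple zero, the holomorphic solutions have codimension at most one, by a classical lemma of Pochhammer (see Section 2 in \cite{BH}). Hence $\sum_v{\rm rank}(T_v-1)\leq M$. By Lemma \ref{lem:rank}, this forces $n\leq2$.
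$\Box$

\end{document}
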